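\documentclass[11pt,reqno]{amsart}
\usepackage{geometry,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{conj}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\cA}{\mathcal A}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\fM}{\mathfrak M}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Infinite partial sumsets in the sums of two squares of primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $h_1,h_2,\ldots$ be distinct integers. We find increasing sequences $a_j$ and $n_k$ such that $n_k+h_{a_j}$ is a sum of two squares of primes whenever $j\le k$. If the shifts satisfy the natural congruence conditions, one can take $a_1=1$, $a_2=2$ and $a_j\ll_\epsilon j^2(\log 2j)^{1+\epsilon}$. This strengthens a theorem of McGrath, in which the squares are unrestricted and whose proof bounds $a_j$ exponentially. We combine a half-dimensional sieve with the Gaussian multipliers of Green and Peluse. As a consequence, Jakobson's conjecture on lattice points on spheres holds with all three coordinates prime.
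\end{abstract}

\maketitle

\section{Introduction}

Write
\[
\cS=\{x^2+y^2:x,y\in\Z\},\qquad \cT=\{p^2+q^2:p,q\text{ prime}\}.
\]
We call a finite set $\cH$ of integers \emph{$\cS$-admissible} if, for each prime $p$, there is an integer $n$ such that every $n+h$ with $h\in\cH$ is a non-zero sum of two squares in $\Z_p$. We call it \emph{$\cT$-admissible} if
\begin{enumerate}
\item its elements are congruent to one another modulo $24$;
\item some translate of $\cH$ avoids the classes $\pm1\pmod 5$;
\item it misses a residue class modulo each prime $p\equiv3\pmod4$.
\end{enumerate}
The first notion is necessary for $\cS$ to contain infinitely many translates of $\cH$. The second is necessary for the same to hold in $\cT$ with the primes tending to infinity. Indeed, a sum of the squares of two large primes is $2\pmod{24}$, is not $\pm1\pmod5$, and has no small prime factor $p\equiv3\pmod4$. A sequence $\cH^*=\{h_1,h_2,\ldots\}$ of distinct integers is admissible in either sense if all its finite subsets are. The expected analogue of the prime $k$-tuples conjecture is as follows.

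\begin{conj}\label{conj}
Let $\cA\in\{\cS,\cT\}$ and let $\cH^*$ be $\cA$-admissible. Then there is an increasing sequence $n_k$ with $n_k+h_j\in\cA$ whenever $1\le j\le k$.
\end{conj}

For $\cA=\cS$, Hooley \cite{Hoo2} settled the case of three shifts; see Freiberg \cite{Fre} for a recent account. McGrath \cite[Theorem 1.4]{McG} proved that the conclusion holds along a subsequence. More precisely, suppose that each $h_i$ is divisible by $4$ and that $\cH^*$ misses a class modulo every prime. Then there are increasing sequences $a_j$ and $n_k$ with $n_k+h_{a_j}\in\cS$ for $j\le k$. His proof selects $a_j$ from a block of about $2^{7j}$ indices. His sieve was developed further by Kimmel and Kuperberg \cite{KK}. Tao and Ziegler \cite{TZ} proved the corresponding theorem for the primes, and remarked that their method gives $a_j\le\exp(j^{1+o(1)})$ for infinitely many $j$.

Our first result replaces $\cS$ by $\cT$. This set has $O(x/\log^2x)$ elements up to $x$, so it is thinner than the primes.

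\begin{theorem}\label{thm:any}
Let $\cH^*$ be any sequence of distinct integers. There are increasing sequences of natural numbers $a_j$ and $n_k$ such that $n_k+h_{a_j}$ is a sum of two squares of primes whenever $1\le j\le k$.
\end{theorem}

We obtain this from a quantitative statement, which also replaces exponential growth by almost quadratic growth.

\begin{theorem}\label{thm:main}
Let $\cA\in\{\cS,\cT\}$, let $\cH^*$ be $\cA$-admissible, and let $\epsilon>0$. There are increasing sequences of natural numbers $a_j$ and $n_k$ such that $n_k+h_{a_j}\in\cA$ whenever $1\le j\le k$, and
\[
a_1=1,\qquad a_2=2,\qquad a_j\ll_\epsilon j^2(\log 2j)^{1+\epsilon}\quad\text{for all }j.
\]
The implied constant does not depend on $\cH^*$.
\end{theorem}

McGrath's hypotheses imply $\cS$-admissibility, so the growth bound applies to every sequence covered by his theorem. For finite sets there is no logarithmic loss.

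\begin{theorem}\label{thm:finite}
There is an absolute constant $c_0>0$ with the following property. If $\cA\in\{\cS,\cT\}$ and $\{h_1,\ldots,h_k\}$ is $\cA$-admissible, then for infinitely many $n$ at least $c_0\sqrt k$ of the numbers $n+h_j$ lie in $\cA$.
\end{theorem}

For $\cA=\cS$, under his hypotheses, the order $\sqrt k$ is implicit in McGrath's moment estimates. His motivation was a conjecture of Jakobson \cite[Conjecture 8.2]{Jak}, which we can now strengthen.

\begin{corollary}\label{cor:jak}
Let $\mathcal X\subseteq\mathbb N$ be infinite. There are increasing sequences $x_j\in\mathcal X$ and $M_k\in\mathbb N$ with $M_k-x_j^2\in\cT$ for $1\le j\le k$. If $\mathcal X$ is the set of primes, one can take $x_j\ll_\epsilon j^2(\log 2j)^{2+\epsilon}$.
\end{corollary}

Taking $\mathcal X$ to be the powers of $5$ recovers \cite[Theorem 1.3]{McG}, including its two side conditions. Recall that a quantum limit on $\mathbb T^3$ is a weak-$*$ limit of measures $|\varphi|^2\,dx$, where $\varphi$ runs through $L^2$-normalised Laplace eigenfunctions with eigenvalues tending to infinity.

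\begin{corollary}\label{cor:ql}
For each $\epsilon>0$ there is a quantum limit on $\mathbb T^3$ that has $\gg R^{1/2}(\log R)^{-1-\epsilon}$ non-zero Fourier coefficients in the ball of radius $R$, for all large $R$. It arises from eigenfunctions whose frequencies have all three coordinates prime up to sign.
\end{corollary}

\begin{remark}
We do not prove Conjecture \ref{conj}, which amounts to taking $a_j=j$. Section \ref{sec:weights} explains informally why our method stops at the exponent $2$.
\end{remark}

\begin{remark}
The conjecture in \cite[Conjecture 1.2]{McG} assumes only that $\cH^*$ misses a class modulo each prime, and this is not enough. The set $\{0,2,6,12\}$ has that property. For odd $n$, one of $n$ and $n+2$ is $3\pmod4$. For $n=2m$, one of $m,m+1,m+3,m+6$ is $3\pmod4$. So no translate lies in $\cS$.
\end{remark}

\section{Outline of the method}

\subsection{A model problem}
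Put $\cJ(n)=\{j:n+h_j\in\cA\}$. As in \cite{McG}, we divide the indices into finite bins $B_i$. We seek integers $n$ for which $\cJ(n)$ contains at least $t_i$ elements of $B_i$, for an arbitrarily long run of bins. A compactness argument then produces the sequence $a_j$. We choose $n$ at random according to a sieve weight, in the manner of \cite{GPY,May}, and control each bin by a second moment, as in \cite{BFM,McG}. Asking for many elements of each bin, rather than one, is what gives polynomial growth.

\subsection{Choice of sieve weights}\label{sec:weights}
For $n$ of size $N$, we sift $n+h_j$ by the primes $p\equiv3\pmod4$ up to $N^{\beta_j}$. This makes the probability that $n+h_j\in\cS$ about $\sqrt{\beta_j}$, and the sums can be evaluated when $\sum\beta_j$ is small. We take $\beta_j$ of size about $j^{-1}(\log j)^{-1-\epsilon}$. To reach even $a_j\ll j^2\log j$ in this way, the series $\sum 1/(j\log j)$ would have to converge.

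\subsection{A bounded detector}
Following Hooley \cite{Hoo1} and McGrath, we detect $\cS$ with a damped form of the representation function $r(n)$. We use an exact product over primes as the damping factor. The resulting function is non-negative and bounded, so a large sum over a bin forces many non-zero terms. Its pair correlations are then known only up to a small relative error, which we make summable over the bins.

\subsection{Passing to prime coordinates}
Here we use the idea behind the theorem of Green and Peluse \cite{GP} that every large integer congruent to $4$ modulo $24$ is a sum of four squares of primes. Let $m$ be a product of about $C\log\log N$ primes $p\equiv1\pmod4$. Then the number of Gaussian integers $\xi$ of norm $m$ is a large power of $\log N$, and each gives a representation $|\xi\alpha|^2$ of $m|\alpha|^2$. The Gowers uniformity of the primes shows that, for most eligible $\alpha$, some $\xi\alpha$ has prime coordinates. The case of two shifts in Theorem \ref{thm:main} is the analogue of their theorem for differences.

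We attach a separate multiplier $m_j$ to every shift. The exceptional set for $m_j$ must then be small inside a progression whose modulus involves all the multipliers, and small enough to be negligible for the sieve weight. We prove the required statement in full.

\subsection{Outline of the paper}
Section \ref{sec:cor} derives Theorem \ref{thm:any} and the corollaries from Theorem \ref{thm:main}. Sections \ref{sec:not} and \ref{sec:prelim} contain notation and tools. In Section \ref{sec:setup} we reduce Theorems \ref{thm:main} and \ref{thm:finite} to two propositions, which are proved in Sections \ref{sec:sieve} and \ref{sec:prime}. The appendix treats the correlations of $r(n)$.

\section{Proofs of the consequences}\label{sec:cor}

\begin{proof}[Proof of (Theorem \ref{thm:main} $\Rightarrow$ Theorem \ref{thm:any})]
Choose nested infinite subsets $\cH_1\supseteq\cH_2\supseteq\cdots$ of $\cH^*$, with $\cH_j$ contained in one class modulo $(j+4)!$. Pick one element from each, with increasing indices. The resulting subsequence is constant modulo $120$ and meets at most $p-4$ classes modulo each prime $p\ge7$. It is therefore $\cT$-admissible, and Theorem \ref{thm:main} applies to it.
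\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:jak}]
For the first claim, apply Theorem \ref{thm:any} to the numbers $-x^2$ with $x\in\mathcal X$ in increasing order. For the second, consider the numbers $-p^2$ with $p\ge7$ prime. They are all $-1\pmod{24}$, we have $1-p^2\equiv0$ or $2\pmod5$, and the squares miss a class modulo every odd prime. Now use Theorem \ref{thm:main} and Chebyshev's bound for the $a_j$-th prime.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:ql}]
We use the construction of \cite[Section 3]{McG}. Write $M_k=x_j^2+p_{jk}^2+q_{jk}^2$, with all three entries prime and $x_j$ as in Corollary \ref{cor:jak}. Put
\[
\varphi_k(u)=(1-2^{-k})^{-1/2}\sum_{j\le k}\sum_{\pm}2^{-(j+1)/2}
e^{2\pi i(\pm x_ju_1+p_{jk}u_2+q_{jk}u_3)}.
\]
This is a normalised eigenfunction with non-negative Fourier coefficients. For $k\ge j$, the coefficient of $|\varphi_k|^2$ at $(2x_j,0,0)$ is thus at least $2^{-j-1}$. Any weak-$*$ limit point inherits this bound, and the result follows from the growth of $x_j$.
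\end{proof}

\section{Notation}\label{sec:not}

Throughout, $N$ is a large real number, $L=\log N$ and $w=\exp(\sqrt L)$. Implied constants may depend on parameters described as fixed, unless they are said to be absolute. The letter $p$ denotes a prime, which we call \emph{split} if $p\equiv1\pmod4$ and \emph{inert} if $p\equiv3\pmod4$. We write $v_p$ for the $p$-adic valuation, $\chi$ for the non-trivial character modulo $4$, and $r(n)=4\sum_{d\mid n}\chi(d)$. Integrals over $\Z_p$ and $\widehat\Z=\prod_p\Z_p$ use Haar probability measure.

For $n\in\Z$, let $\Lambda'(n)=\log|n|$ if $|n|$ is a prime exceeding $N^{1/4}$, and let $\Lambda'(n)=0$ otherwise. We also put
\[
\Lambda_y(n)=\prod_{p\le y}\frac{p}{p-1}1_{p\nmid n}.
\]

\section{Preliminaries}\label{sec:prelim}

\subsection{A compactness argument}
The following is a version of \cite[Proposition 5.1]{McG}.

\begin{lemma}\label{lem:compact}
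Let $B_i\subset\mathbb N$ be finite sets and let $t_i>0$, for $i\ge i_0$. Suppose that for each $I$ there are arbitrarily large $n$ such that $\cJ(n)$ contains $1$, $2$ and at least $t_i$ elements of $B_i$ for all $i_0\le i\le I$. Then there is a set $\cJ$ containing $1$, $2$ and at least $t_i$ elements of every $B_i$, such that each finite subset of $\cJ$ lies in $\cJ(n)$ for infinitely many $n\in\mathbb N$.
\end{lemma}

\begin{proof}
Choose such an integer $n^{(I)}$ for each $I$, increasing with $I$. Along a subsequence, the indicator functions of the sets $\cJ(n^{(I)})$ converge pointwise. Let $\cJ$ be the support of the limit.
\end{proof}

\subsection{The fundamental lemma}
We use the fundamental lemma of sieve theory in the following form; see \cite[Theorem 19.1]{Kou}.

\begin{lemma}\label{lem:fl}
Let $\kappa,z\ge2$, let $\mathcal P$ be a set of primes up to $z$, and let $u$ be large enough in terms of $\kappa$. Let $g$ be multiplicative, with $0\le g(p)\le\min(\kappa/p,1-1/\kappa)$ on $\mathcal P$. There are weights $\lambda^\pm(d)\in[-1,1]$ with $\lambda^\pm(1)=1$, supported on squarefree $d\le z^u$ composed of primes in $\mathcal P$, such that
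\[
\sum_d\lambda^\pm(d)g(d)=\bigl(1+O_\kappa(u^{-u/2})\bigr)\prod_{p\in\mathcal P}(1-g(p))
\]
and, for all $y_p\in[0,1]$,
\begin{equation}\label{eq:sandwich}
\sum_d\lambda^-(d)\prod_{p\mid d}y_p\le\prod_{p\in\mathcal P}(1-y_p)\le\sum_d\lambda^+(d)\prod_{p\mid d}y_p.
\end{equation}
\end{lemma}

The inequality \eqref{eq:sandwich} is usually stated for $y_p\in\{0,1\}$. It extends to $[0,1]$ because each expression is affine in each $y_p$. We fix an absolute constant $u_0\ge2$ such that, for $\kappa=9$ and $u\ge u_0$, the lemma applies with relative error at most $1/4$.

\subsection{Estimates in arithmetic progressions}
For non-zero $x\in\Z_p$, put
\[
\delta_p(x)=\Bigl(1-\frac{\chi(p)}p\Bigr)\sum_{l=0}^{v_p(x)}\chi(p)^l\quad(p>2),
\qquad \delta_2(x)=1+\chi(2^{-v_2(x)}x).
\]
This is the density of $x_1^2+x_2^2$ for $(x_1,x_2)$ uniform in $\Z_p^2$. In particular it has mean $1$ and is positive exactly on the sums of two squares. If $p\nmid2h$, then $p$ divides at most one of $x$ and $x+h$, which gives
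\begin{equation}\label{eq:pair}
\int_{\Z_p}\delta_p(x)\delta_p(x+h)\,dx=1-p^{-2}.
\end{equation}
For a periodic function $F$ and a set $J$ of at most two indices, we may therefore define
\[
\fM_J(F)=\lim_{y\to\infty}\int_{\widehat\Z}F(x)\prod_{p\le y}\prod_{j\in J}\delta_p(x+h_j)\,dx.
\]

\begin{lemma}\label{lem:ap}
Let $|J|\le2$. Fix distinct integers $h_j$ and integers $e_j\ge0$ for $j\in J$. Let $q\le N^{1/10}$, and suppose that $n\equiv a\pmod q$ implies $n+h_j\equiv2^{e_j}\pmod{2^{e_j+2}}$ for each $j\in J$. Then
\[
\sum_{\substack{N<n\le2N\\ n\equiv a\ (q)}}\prod_{j\in J}r(n+h_j)
=\pi^{|J|}N\,\fM_J(1_{a\bmod q})+O(qN^{6/7}).
\]
\end{lemma}

The proof is given in the appendix.

\subsection{Uniformity of the primes}
Put $X=4\sqrt N$ and $z=\exp((\log X)^{1/10})$, and let $P$ be a prime in $(4X,8X)$. We regard functions on $[-X,X]$ as functions on $\Z/P\Z$, extended by zero. The Gowers norm of a real function $f$ on $\Z/P\Z$ is given by
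\[
\|f\|_{U^5}^{32}=P^{-6}\sum_{x,d_1,\ldots,d_5}\ \prod_{e\in\{0,1\}^5}f(x+e\cdot d).
\]

\begin{lemma}\label{lem:gowers}
There are an absolute constant $c\in(0,1/100)$ and an unbounded set of $N$, which we call \emph{regular}, for which
\[
\|(\Lambda'-\Lambda_z)1_{[-X,X]}\|_{U^5}\ll\exp(-L^{2c}).
\]
\end{lemma}

\begin{proof}
A Siegel zero of level $z$ is a real zero $\beta\ge1-1/(1000\log z)$ of the $L$-function of a primitive character of conductor at most $z$. If there is no such zero, then
\[
\|\Lambda-\Lambda_z\|_{U^5[X]}\ll\exp(-(\log z)^{c'})
\]
for an absolute $c'>0$, where $\Lambda$ is the von Mangoldt function and $U^5[X]$ is the normalised norm on $[1,X]$. This is due to Leng \cite{Leng} and rests on \cite{LSS}; we quote it from \cite[Proposition 4.6]{MTW}. On $[1,X]$, the function $\Lambda-\Lambda'$ is bounded by $L$ and supported on $O(\sqrt X)$ points, so its norm is $O(LX^{-1/64})$. Reflection and the triangle inequality now give the stated bound.

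It remains to find arbitrarily large levels without a Siegel zero. The levels at which a given zero is a Siegel zero form a compact interval. These intervals are disjoint by the Landau--Page theorem, and only finitely many meet any bounded set. Hence they cannot cover a half-line.
\end{proof}

We also need the generalised von Neumann inequality; see \cite[Theorem 2.3]{GW}.

\begin{lemma}\label{lem:gvn}
Let $\ell_1,\ldots,\ell_6$ be pairwise linearly independent linear forms on $(\Z/P\Z)^2$. For real functions $f_1,\ldots,f_6$ on $\Z/P\Z$,
\[
\Bigl|\sum_{x\in(\Z/P\Z)^2}\prod_{i=1}^6f_i(\ell_i(x))\Bigr|\le P^2\|f_1\|_{U^5}\prod_{i=2}^6\|f_i\|_\infty.
\]
\end{lemma}

\section{The sieve set-up}\label{sec:setup}

Let $\theta=1/200$. Fix an $\cA$-admissible set $\cH=\{h_1,\ldots,h_k\}$, and fix real numbers $\beta_j>0$ and $s_j\ge u_0$ satisfying
\begin{equation}\label{eq:budget}
u_0\sum_{j=1}^k\beta_j\le\theta,\qquad \beta_js_j\le\theta\quad(1\le j\le k).
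\end{equation}
Put $\eta_j=s_j^{-s_j/2}$ and $G_j=2^{200s_j+1}$.

\begin{prop}[Random translates]\label{prop:random}
For arbitrarily large $N$ there are a probability measure on the integers in $(N,2N]$, functions $\rho_j$ on its support, and numbers $\mu_j\ge\sqrt{\beta_j}$, with the following properties.
\begin{enumerate}
\item We have $0\le\rho_j\le G_j$, and $\rho_j(n)=0$ unless $n+h_j\in\cA$.
\item With absolute implied constants,
\[
\E[\rho_j]=\mu_j(1+O(\eta_j)),\qquad
\E[\rho_i\rho_j]=\mu_i\mu_j(1+O(\eta_i+\eta_j))\quad(i\ne j).
\]
\end{enumerate}
\end{prop}

We first deduce the theorems. Fix an absolute constant $s\ge u_0$ such that both relative errors above are at most $1/2$ when $s_i=s_j=s$.

\begin{proof}[Proof of Theorem \ref{thm:finite}]
Take $s_j=s$ and $\beta_j=\theta/(sk)$. Then $\E[\sum_j\rho_j]\gg\sqrt k$ and $\rho_j\ll1$, with absolute constants.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
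Let $B_i=\Z\cap(2^i,2^{i+1}]$ and $t_i=2^{i/2}i^{-1/2-\epsilon}$. Let $i_0$ be large in terms of $\epsilon$ alone, and let $I\ge i_0$. We apply Proposition \ref{prop:random} to the shifts with indices in $\{1,2\}\cup B_{i_0}\cup\cdots\cup B_I$. Take $s_1=s_2=s$ and $\beta_1=\beta_2=\theta/(4s)$. For $j\in B_i$ take
\[
\beta_j=2^{-i}i^{-1-\epsilon},\qquad s_j=\frac{5\log i}{\log\log i}.
\]
Since $i_0$ is large, \eqref{eq:budget} holds, and for $j\in B_i$ we have $\eta_j\le i^{-2}$ and $G_j\le\frac12i^{\epsilon/2}$. Also
\[
\PP(\rho_1\rho_2>0)\ge\frac{\beta_1}{2G_1^2}=:c_1,
\]
where $c_1>0$ is absolute.

Put $\mathbf X_i=\sum_{j\in B_i}\rho_j$ and $E_i=\sum_{j\in B_i}\mu_j$, so that $E_i\ge i^{\epsilon/2}t_i$. Expanding the square and using $\rho_j^2\le G_j\rho_j$, we find
\[
\E[(\mathbf X_i-E_i)^2]\ll i^{-2}E_i^2+i^{\epsilon/2}E_i.
\]
Chebyshev's inequality gives $\PP(\mathbf X_i<E_i/2)\ll i^{-2}+t_i^{-1}$, with an absolute constant. For large $i_0$, these probabilities sum to less than $c_1$, whatever the value of $I$.

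Hence some $n\in(N,2N]$ has $\rho_1(n)\rho_2(n)>0$ and $\mathbf X_i\ge E_i/2$ for all $i_0\le i\le I$. As $\rho_j\le\frac12i^{\epsilon/2}$ for $j\in B_i$, at least $t_i$ terms of $\mathbf X_i$ are non-zero. So Lemma \ref{lem:compact} applies. List the resulting set $\cJ$ as $a_1<a_2<\cdots$, and choose $n_k>n_{k-1}$ with $\{a_1,\ldots,a_k\}\subseteq\cJ(n_k)$.

Given $j$, let $i\ge i_0$ be minimal with $t_i\ge j$. Then $a_j\le2^{i+1}\ll_\epsilon j^2(\log 2j)^{1+2\epsilon}$. Replacing $\epsilon$ by $\epsilon/2$ completes the proof.
\end{proof}

To prove Proposition \ref{prop:random} we restrict $n$ to a progression. Let $\mathcal P_0$ consist of the primes up to $2k+4$ and the prime factors of the differences $h_i-h_j$ with $i\ne j$. For each $p\in\mathcal P_0$, choose an integer $b_p$ such that every $b_p+h_j$ is a non-zero sum of two squares in $\Z_p$. If $\cA=\cT$, admissibility allows us to require for all $j$ that
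\begin{equation}\label{eq:local}
\begin{gathered}
b_2+h_j\equiv2\pmod8,\qquad b_3+h_j\equiv2\pmod3,\\
b_5+h_j\not\equiv\pm1\pmod5,\qquad p\nmid b_p+h_j\quad(p\text{ inert}).
\end{gathered}
\end{equation}
Let $W_0=\prod_{p\in\mathcal P_0}p^{f_p}$, where $f_p=2+\max_jv_p(b_p+h_j)$.

Call $m_1,\ldots,m_k\in\mathbb N$ a \emph{system of multipliers} if $Q=m_1\cdots m_k$ is squarefree, $Q\le\exp(L^c)$, and every prime factor of $Q$ is split and exceeds $L$. Given such a system, put $W=W_0Q^2$, so that $W\le w$, and define $b$ modulo $W$ by
\[
b\equiv b_p\pmod{p^{f_p}}\quad(p\in\mathcal P_0),\qquad
b+h_j\equiv m_j\pmod{m_j^2}\quad(1\le j\le k).
\]
Then $(b+h_j,Q^2)=m_j$. For each $p\mid W$, both $v_p(n+h_j)$ and $\delta_p(n+h_j)$ are constant on the class $b\bmod W$, and the latter is positive.

\begin{prop}[Sieve estimates]\label{prop:sieve}
For all large $N$ and every system of multipliers, the conclusions of Proposition \ref{prop:random} hold with $\cS$ in place of $\cA$, for a measure with two further properties.
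\begin{enumerate}
\item On its support, $n\equiv b\pmod W$ and no $n+h_j$ has a prime factor $p\le w$ with $p\nmid W$.
\item Any set of $O(NL^{-6k}/W)$ integers has probability $o(1)$.
\end{enumerate}
\end{prop}

Call a positive integer $n$ \emph{eligible} if $n\in\cS$, $n\equiv2\pmod{24}$, $n\not\equiv\pm1\pmod5$, and $n$ has no inert prime factor up to $w$.

\begin{prop}[Prime coordinates]\label{prop:prime}
Fix $k,A\ge1$. For every large regular $N$ there is a system of multipliers with the following property. If $(a,Q^2)=m_j$ for some $j$, then all but $O(NL^{-A}/Q^2)$ of the eligible $n\le3N$ with $n\equiv a\pmod{Q^2}$ are sums of the squares of two primes exceeding $N^{1/4}$.
\end{prop}

\begin{proof}[Proof of (Propositions \ref{prop:sieve} and \ref{prop:prime} $\Rightarrow$ Proposition \ref{prop:random})]
For $\cA=\cS$, take every $m_j=1$. For $\cA=\cT$, take $N$ regular and use the multipliers from Proposition \ref{prop:prime} with $A=6k$. If $n$ lies in the support of the measure and $\rho_j(n)>0$, then $n+h_j$ is eligible, by \eqref{eq:local} and Proposition \ref{prop:sieve}(1). Hence the event that $\rho_j(n)>0$ and $n+h_j\notin\cT$ contains $O(NL^{-6k}/W)$ integers, and has probability $o(1)$. Redefine $\rho_j$ to be zero on this event. The moments change by $o(1)$, which is absorbed by the error terms because $\beta_j$ and $s_j$ are fixed.
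\end{proof}

\section{Establishing Proposition \ref{prop:sieve}}\label{sec:sieve}

\subsection{The weight and the detectors}
All sums over $n$ in this section are restricted to $N<n\le2N$ and $n\equiv b\pmod W$. Let $\sigma(n)$ be the indicator of the condition that no $n+h_j$ has a prime factor $p\le w$ with $p\nmid W$. Let $\lambda_j$ be the upper weights of Lemma \ref{lem:fl} for the inert primes in $(w,N^{\beta_j}]$, with $g(p)=1/p$, $\kappa=9$ and $u=u_0$. Put
\[
\nu_j(n)=\sum_{d\mid n+h_j}\lambda_j(d)\ge0,\qquad
V_j=\sum_d\frac{\lambda_j(d)}d,\qquad
\omega(n)=\sigma(n)\prod_{j=1}^k\nu_j(n).
\]
Our measure is proportional to $\omega$, so property (1) holds. By Mertens' theorem in progressions,
\begin{equation}\label{eq:V}
\frac12\le V_j\Bigl(\frac{\beta_jL}{\log w}\Bigr)^{1/2}\le2.
\end{equation}

Let $z_j=N^{\theta/s_j}$. Define $y_p(x)$ to be $0$ if $p\nmid x$, to be $1/2$ if $p$ is split and $v_p(x)=1$, and to be $1$ otherwise. Put
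\[
\Theta_j(n)=\prod_{w<p\le z_j}(1-y_p(n+h_j)),\qquad
\rho_j(n)=\frac{r(n+h_j)\Theta_j(n)}{C_j},
\]
where
\[
C_j=4\prod_{p\mid W,\ p>2}\ \sum_{l=0}^{v_p(b+h_j)}\chi(p)^l>0.
\]
Clearly $\rho_j\ge0$, and $\rho_j(n)=0$ unless $n+h_j\in\cS$. When $\sigma(n)=1$, each prime up to $z_j$ contributes a factor $0$ or $1$ to $\rho_j(n)$. The number $n+h_j$ has at most $200s_j+1$ larger prime factors, counted with multiplicity, so $\rho_j(n)\le G_j$.

Since $N^{\beta_j}\le z_j$, we have $\nu_j(n)=1$ whenever $\Theta_j(n)\ne0$. For $|J|\le2$ it follows that
\begin{equation}\label{eq:SJ}
S_J:=\sum_n\omega(n)\prod_{j\in J}\rho_j(n)
=\sum_n\sigma(n)\prod_{j\notin J}\nu_j(n)\prod_{j\in J}\frac{\Theta_j(n)r(n+h_j)}{C_j}.
\end{equation}

\subsection{Evaluation of the moments}
We use \eqref{eq:sandwich} to enclose $\sigma$ between functions $\sigma^\pm$, and $\Theta_j$ between functions $\Theta_j^\pm$, with weights supported on $d\le N^\theta$. The relevant densities are specified below. If $f_i\ge0$ and $f_i^-\le f_i\le f_i^+$, then
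\begin{equation}\label{eq:vector}
0\le\prod_if_i^+-\prod_if_i\le\sum_i(f_i^+-f_i^-)\prod_{l\ne i}f_l^+.
\end{equation}
The other factors in \eqref{eq:SJ} are non-negative. So it suffices to evaluate the sums $S_J'$ obtained by replacing $\sigma$ and the $\Theta_j$ by $\sigma^\pm$ and $\Theta_j^\pm$, for each choice of signs.

Expanding all the sieve weights gives at most $N^{4\theta}$ terms. Each is bounded by $1$ and, together with the condition $n\equiv b\pmod W$, has period at most $WN^{6\theta}\le N^{7\theta}$. Apply Lemma \ref{lem:ap} in each residue class. The total error is $O(N^{6/7+18\theta})=O(N^{19/20})$. By the Chinese remainder theorem,
\[
S_J'=N\,\Pi_1\Pi_2\Pi_3\prod_{j\in J}\frac{\pi}{C_j}+O(N^{19/20}),
\]
where $\Pi_1$, $\Pi_2$ and $\Pi_3$ are the contributions to $\fM_J$ from the primes dividing $W$, the other primes up to $w$, and the primes above $w$.

The definition of $\delta_p$ gives
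\[
\Pi_1=\frac1W\prod_{j\in J}\Biggl(\frac{C_j}2\prod_{p\mid W}\Bigl(1-\frac{\chi(p)}p\Bigr)\Biggr).
\]

For $p\nmid W$, the measure $\prod_{j\in J}\delta_p(x+h_j)\,dx$ has total mass $1$ or $1-p^{-2}$, by \eqref{eq:pair}. It gives mass $(1-k/p)(1-\chi(p)/p)^{|J|}$ to the set on which $p$ divides no $x+h_j$. After normalisation, the complement has mass $g(p)\le(k+2)/p\le1/2$. Lemma \ref{lem:fl}, with this density and $u=\theta\sqrt L$, gives
\[
\Pi_2=(1+o(1))\prod_{p\le w,\ p\nmid W}\Bigl(1-\frac kp\Bigr)\Bigl(1-\frac{\chi(p)}p\Bigr)^{|J|}.
\]

To treat $\Pi_3$, define multiplicative functions $g_j$ by $g_j(p)=1/p$ for $j\notin J$ and $g_j(p)=\int_{\Z_p}y_p\delta_p$ for $j\in J$. In the second case,
\[
1-g_j(p)=\begin{cases}(1-p^{-1})(1-p^{-2})&\text{if $p$ is split,}\\ 1-p^{-2}&\text{if $p$ is inert.}\end{cases}
\]
Thus $g_j(p)\le2/p$ in all cases. Expand $\Pi_3$ as a sum over $d_1,\ldots,d_k$, where $d_j$ comes from $\nu_j$ or $\Theta_j^\pm$. A term vanishes unless the $d_j$ are pairwise coprime, since no prime above $w$ divides two of the numbers $x+h_j$.

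Suppose that they are pairwise coprime. The local integral at $p\mid d_j$ is then $g_j(p)(1-\chi(p)/p)^{|J\setminus\{j\}|}$, and at any other $p>w$ it is $1+O(p^{-2})$. So the integral of the term is $(1+O(L/w))\prod_jg_j(d_j)$. The sum of $\prod_jg_j(d_j)$ over all tuples is $O(L^{2k})$, and over the tuples that are not pairwise coprime it is $O(L^{2k}/w)$. Hence $\Pi_3$ is a product of $k$ separate sieve sums, up to an error $O(L^{2k+1}/w)$. This error is smaller than any fixed power of $1/L$. Applying Lemma \ref{lem:fl} with $u=s_j$, and then Mertens' theorem, we obtain
\[
\Pi_3=(1+o(1))\prod_{j\notin J}V_j\prod_{j\in J}(1+O(\eta_j))\Bigl(\frac{\log w}{\log z_j}\Bigr)^{1/2},
\]
with absolute implied constants.

Finally, $\prod_{p\le w}(1-\chi(p)/p)\to4/\pi$. Combining these estimates with \eqref{eq:vector} gives
\begin{equation}\label{eq:final}
S_J=\Bigl(1+o(1)+O\Bigl(\sum_{j\in J}\eta_j\Bigr)\Bigr)S\prod_{j\in J}\mu_j,
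\end{equation}
where
\[
S=\frac NW\prod_{p\le w,\ p\nmid W}\Bigl(1-\frac kp\Bigr)\prod_{j=1}^kV_j,
\qquad \mu_j=\frac2{V_j}\Bigl(\frac{\log w}{\log z_j}\Bigr)^{1/2}.
\]
By \eqref{eq:V}, we have $\mu_j\ge(\beta_js_j/\theta)^{1/2}\ge\sqrt{\beta_j}$. Dividing \eqref{eq:final} by $S_\emptyset$ gives the two moment estimates.

\subsection{Small sets}
Expanding $\prod_j\nu_j^2$ and using $|\lambda_j|\le1$, we get
\[
\sum_n\omega(n)^2\le\frac NW\prod_{p\le N}\Bigl(1+\frac3p\Bigr)^k+N^{2\theta}\ll\frac NWL^{3k}.
\]
On the other hand, $S_\emptyset\gg NL^{-k}/W$ by \eqref{eq:V} and \eqref{eq:final}. By the Cauchy--Schwarz inequality, a set $\mathcal E$ therefore has probability $O(L^{5k/2}(W|\mathcal E|/N)^{1/2})$. This proves property (2), and with it Proposition \ref{prop:sieve}. \qed

\section{Establishing Proposition \ref{prop:prime}}\label{sec:prime}

Put $y=L^{A+3}$, $D=y^{u_0}$ and $t=\lceil50\log D\rceil$.

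\subsection{Choosing the multipliers}
For odd squarefree $d$, let $U_d$ be the group of elements of norm $1$ in $\Z[i]/(d)$. Its order is $\prod_{p\mid d}(p-\chi(p))\le d^2$.

\begin{lemma}\label{lem:mult}
For large $N$ there is a system of multipliers, with all prime factors exceeding $D$, such that for each $m=m_j$ the following holds. There are a set $\Xi$ of $2^t$ pairwise non-associate Gaussian integers of norm $m$, and an element $\xi_0\in\Xi$, such that
\begin{equation}\label{eq:equi}
\left|2^{-t}\#\{\xi\in\Xi:\xi/\xi_0\bmod d\in\mathcal E\}-\frac{|\mathcal E|}{|U_d|}\right|\le D^{-2}
\end{equation}
for every odd squarefree $d\le D$ and every $\mathcal E\subseteq U_d$.
\end{lemma}

\begin{proof}
Let $Z=\exp(L^{c/2})$. For each $j$, choose $\pi_1,\ldots,\pi_t$ uniformly from the Gaussian integers whose norm is a prime in $(Z,2Z]$, making all $kt$ choices independently. Put $m_j=\prod_l|\pi_l|^2$ and $\xi_0=\prod_l\pi_l$. Let $\Xi$ consist of the products obtained from $\xi_0$ by conjugating any subset of the factors. With probability $1-o(1)$ the $kt$ norms are distinct. In that case the elements of $\Xi$ are non-associate, and the $m_j$ form a system of multipliers because $(2Z)^{kt}\le\exp(L^c)$.

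The homomorphism $\zeta\mapsto\bar\zeta/\zeta$ from $(\Z[i]/(d))^\times$ to $U_d$ has kernel $(\Z/d\Z)^\times$, and comparing orders shows that it is onto. By the Siegel--Walfisz theorem for $\Z[i]$ \cite{Mit}, the Gaussian primes of norm in $(Z,2Z]$ are asymptotically equidistributed among the invertible classes modulo $d$, uniformly for $d$ up to any fixed power of $\log Z$. This covers $d\le D$, and the $O(\sqrt Z)$ Gaussian primes of square norm are negligible. Hence, for a non-trivial character $\psi$ of $U_d$,
\[
\E\Bigl|\frac{1+\psi(\bar\pi_l/\pi_l)}2\Bigr|^2=\frac12+o(1)\le\frac34.
\]
Now
\[
2^{-t}\sum_{\xi\in\Xi}\psi(\xi/\xi_0)=\prod_{l=1}^t\frac{1+\psi(\bar\pi_l/\pi_l)}2.
\]
The sum of the squared moduli of these averages, over all $j$, $d$ and non-trivial $\psi$, has expectation at most $kD^3(3/4)^t\le kD^{-9}$. With probability $1-o(1)$, every such average therefore has modulus at most $D^{-4}$. Fourier inversion and $|U_d|\le D^2$ give \eqref{eq:equi}.
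\end{proof}

Fix these multipliers, one value $m=m_j$ with its set $\Xi$, and a class $a$ with $(a,Q^2)=m$. Put $Q'=Q^2/m$, $a'=a/m$ and $Y=(3N/m)^{1/2}$, so that $(a',Q')=1$. Define
\[
\cG=\{\alpha=x_1+ix_2\in\Z[i]:|x_1|,|x_2|\le Y,\ |\alpha|^2\equiv a'\ (\mathrm{mod}\ Q')\}.
\]
Modulo a power of a split prime, the norm form is equivalent to a product of two coordinates. So the congruence has $\varphi(Q')$ solutions modulo $Q'$, and for each $p\mid Q$ these are evenly distributed over the $p-1$ solutions modulo $p$. In particular,
\[
|\cG|\sim H:=\frac{4Y^2\varphi(Q')}{Q'^2}\asymp\frac N{Q^2}.
\]
We shall compare the two averages
\[
R(\alpha)=2^{-t}\sum_{\xi\in\Xi}\Lambda'(\re\xi\alpha)\Lambda'(\im\xi\alpha),\qquad
R_y(\alpha)=2^{-t}\sum_{\xi\in\Xi}\Lambda_y(\re\xi\alpha)\Lambda_y(\im\xi\alpha).
\]

\subsection{A lower bound for the model}

\begin{lemma}\label{lem:model}
Every eligible $n\le3N$ with $n\equiv a\pmod{Q^2}$ can be written as $m|\alpha|^2$, where $\alpha\in\cG$ and $R_y(\alpha)\ge L^{-1/2}$.
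\end{lemma}

\begin{proof}
As $m$ is a product of split primes, $n/m$ is the norm of some $\alpha$, and $\alpha\in\cG$. Choose $\alpha$ to be divisible by at most one of the two prime ideals above each split prime. Since $4\nmid n$ and $n$ has no inert factor up to $y$, no rational prime $p\le y$ divides $\alpha$.

Let $\xi\in\Xi$. Both coordinates of $\xi\alpha$ are odd, because $n\equiv2\pmod4$. If a prime $p\le y$ divided $n$ and one coordinate, it would divide both coordinates and hence $\alpha$, which is impossible. For odd $p\le y$ with $p\nmid n$, the coset $\xi_0\alpha U_p$ is the whole circle of norm $n$ modulo $p$. The proportion of its points with a zero coordinate is
\[
g(p)=\frac{2\bigl(1+(\frac np)\bigr)}{p-\chi(p)}.
\]
Eligibility makes this zero for $p=3$ and $p=5$. For $p\ge7$ it is at most $\min(5/p,1/2)$.

We now sift $\Xi$ by these primes, using the lower weights of Lemma \ref{lem:fl} with $u=u_0$. By \eqref{eq:equi}, the proportion of $\xi$ for which neither coordinate of $\xi\alpha$ has a prime factor up to $y$ is at least
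\[
\frac34\prod_{2<p\le y,\ p\nmid n}(1-g(p))-\frac1D\gg(\log y)^{-5}.
\]
This exceeds $L^{-1/2}$ for large $N$, and $\Lambda_y\ge1$ on its support.
\end{proof}

\subsection{A variance estimate}

\begin{lemma}\label{lem:var}
For large regular $N$,
\[
\sum_{\alpha\in\cG}(R(\alpha)-R_y(\alpha))^2\ll HL^{-A-1}.
\]
\end{lemma}

\begin{proof}
Expand the square as an average over $\xi,\xi'\in\Xi$. The terms with $\xi=\xi'$ contribute $O(2^{-t}L^4H)$, which is acceptable. Fix $\xi\ne\xi'$, and let $\ell_1,\ldots,\ell_4$ be the real and imaginary parts of $\xi\alpha$ and $\xi'\alpha$, viewed as linear forms in $x_1,x_2$. It suffices to prove that, for any $f_1,\ldots,f_4\in\{\Lambda',\Lambda_y\}$,
\begin{equation}\label{eq:four}
\sum_{\alpha\in\cG}\prod_{i=1}^4f_i(\ell_i(\alpha))=H\bigl(\mathfrak S+O(L^{-A-1})\bigr)
\end{equation}
uniformly in $\xi$ and $\xi'$, where $\mathfrak S$ does not depend on the $f_i$. The main terms then cancel.

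Since $m>1$ is squarefree, the coordinates of $\xi$ are non-zero and coprime, and so are those of $\xi'$. Up to sign, the determinant of any two of the six forms $x_1,x_2,\ell_1,\ldots,\ell_4$ is $1$, $m$, a coordinate of $\xi$ or $\xi'$, or a coordinate of $\xi\bar\xi'$. If a coordinate of $\xi\bar\xi'$ vanished, then $\xi/\xi'$ would be a unit, contrary to Lemma \ref{lem:mult}. So all these determinants are non-zero and at most $m$ in absolute value. As $m<P$, the six forms are pairwise independent modulo $P$. Moreover $|\ell_i(\alpha)|\le\sqrt{6N}\le X$ on $\cG$.

Split $\cG$ into at most $Q^4$ classes modulo $Q'$. The indicator of each piece is a function of $x_1$ times a function of $x_2$, so the sum over that piece has the shape considered in Lemma \ref{lem:gvn}. By Lemmas \ref{lem:gowers} and \ref{lem:gvn}, we may replace each occurrence of $\Lambda'$ by $\Lambda_z$ at a total cost of
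\[
O\bigl(Q^4NL^3\exp(-L^{2c})\bigr).
\]
This is $O(HL^{-A-1})$, because $Q\le\exp(L^c)$.

We may thus assume that $f_i=\Lambda_{y_i}$ with $y_i\in\{y,z\}$. For $p\le z$, let $I_p=\{i:p\le y_i\}$. Let $g(p)$ be the proportion of $\alpha\bmod p$ at which some $\ell_i$ with $i\in I_p$ vanishes. For $p\mid Q$, we take this proportion on the circle $|\alpha|^2\equiv a'$. Each $\ell_i$ is non-zero modulo $p$, and a line through the origin meets this circle in at most two points. So $g(p)\le4/p$ for $p\nmid Q$, and $g(p)\le8/(p-1)$ for $p\mid Q$. Put
\[
\mathfrak S=\prod_{p\le y}(1-g(p))(1-1/p)^{-4}\ll(\log y)^4.
\]
This is independent of the $y_i$. If $g(p)=1$ for some $p$, then $p\le3$, and both $\mathfrak S$ and the sum vanish. Otherwise $g(p)\le\min(9/p,8/9)$ for all $p\le z$.

Extend $g$ multiplicatively. For squarefree $d\le N^{1/10}$ composed of primes up to $z$, counting in classes modulo $dQ'$ shows that $g(d)H+O(YdQ')$ elements of $\cG$ satisfy the vanishing condition at every $p\mid d$. Lemma \ref{lem:fl}, with $z^u=N^{1/10}$, therefore evaluates our sum as
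\[
\bigl(1+O(e^{-\sqrt L})\bigr)H\,\mathfrak S\prod_{y<p\le z}(1-g(p))(1-1/p)^{-|I_p|}+O(N^{3/4}).
\]
If $p$ divides neither $Q$ nor any of the determinants, then $g(p)=|I_p|/p+O(p^{-2})$, and the factor at $p$ is $1+O(p^{-2})$. There are $O(L)$ other primes, and each has a factor $1+O(1/y)$. The product is thus $1+O(L/y)$. Since $y=L^{A+3}$, this proves \eqref{eq:four}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:prime}]
Suppose that an eligible $n\le3N$ in the class $a\bmod Q^2$ has no representation of the required kind. Lemma \ref{lem:model} gives $\alpha\in\cG$ with $n=m|\alpha|^2$ and $R_y(\alpha)\ge L^{-1/2}$, whereas $R(\alpha)=0$. Different $n$ give different $\alpha$. By Lemma \ref{lem:var}, the number of such $n$ is $O(HL^{-A})=O(NL^{-A}/Q^2)$.
\end{proof}

\appendix

\section{Correlations of $r(n)$ in progressions}

We prove Lemma \ref{lem:ap} by the classical route, which is also taken in \cite[Appendix A]{McG}. The input is Tolev's theorem \cite{Tol}: for $x\ge2$ and $q\le x$,
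\begin{equation}\label{eq:tolev}
\sum_{\substack{n\le x\\ n\equiv a\ (q)}}r(n)
=\pi x\prod_{p\mid q}\int_{a+q\Z_p}\delta_p
+O\bigl((q^{1/2}+x^{1/3})(a,q)^{1/2}\tau(q)^4\log^4x\bigr).
\end{equation}
Here $\tau$ is the divisor function, and the product is the proportion of pairs modulo $q$ with $x_1^2+x_2^2\equiv a$.

\begin{proof}[Proof of Lemma \ref{lem:ap}]
The case $J=\emptyset$ is trivial, and the case $|J|=1$ follows from \eqref{eq:tolev}. Let $J=\{1,2\}$ and $h=h_2-h_1$. The odd part of $n+h_1$ is $1\pmod4$, so complementary divisors of it have the same value of $\chi$. Unless this odd part is a square,
\[
r(n+h_1)=8\sum_{\substack{d\mid n+h_1\\ 2^{e_1}d^2<n+h_1}}\chi(d).
\]
The square cases change the total by $O(N^{1/2+\epsilon})$.

For odd $d\le2\sqrt N$, the conditions $n\equiv a\pmod q$ and $d\mid n+h_1$ confine $n+h_2$ to at most one class modulo $[q,d]$. The greatest common divisor of that class with its modulus is at most $q|h|$. By \eqref{eq:tolev}, the sum in the lemma is
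\begin{equation}\label{eq:hyp}
8\pi\sum_d\chi(d)\gamma(d)\ell(d)+O(qN^{5/6+\epsilon}).
\end{equation}
Here $\ell(d)$ is the length of $\{x\in(N,2N]:x+h_1>2^{e_1}d^2\}$, and $\gamma(d)=\prod_p\gamma_p(v_p(d))$, where
\[
\gamma_p(l)=\int_{a+q\Z_p}1_{p^l\mid x+h_1}\,\delta_p(x+h_2)\,dx.
\]

For odd $d$, write $d\gamma(d)=\sum_{f\mid d}\Delta(f)$. Then $\Delta(f)=\gamma_2(0)\prod_{p>2}\Delta_p(v_p(f))$, with $\Delta_p(0)=\gamma_p(0)$ and
\[
\Delta_p(l)=p^l\gamma_p(l)-p^{l-1}\gamma_p(l-1)\qquad(l\ge1).
\]
If $p\nmid2qh$, then $\Delta_p(0)=1$, $\Delta_p(1)=-\chi(p)/p$, and $\Delta_p(l)=0$ for $l\ge2$. For every odd $p$, the number $p^l\gamma_p(l)$ is at most the mean of $\delta_p$ on $h+p^l\Z_p$, which is $O_h(1)$. Hence $\sum_{f\text{ odd}}|\Delta(f)|f^{-1/2}\ll q^\epsilon$. The alternating series bound now gives, for $1\le T<T'$,
\[
\sum_{T<d\le T'}\chi(d)\gamma(d)\ll\sum_{f\text{ odd}}\frac{|\Delta(f)|}f\min\Bigl(1,\frac fT\Bigr)\ll q^\epsilon T^{-1/2}.
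\]
The function $\ell$ is non-increasing and equals $N$ for $d$ up to a constant multiple of $\sqrt N$. By partial summation, we may replace $\ell(d)$ by $N$ in \eqref{eq:hyp} at a cost of $O(q^\epsilon N^{3/4})$. Finally,
\[
\sum_d\chi(d)\gamma(d)=\frac\pi4\sum_{f\text{ odd}}\frac{\chi(f)\Delta(f)}f
=\frac\pi4\gamma_2(0)\prod_{p>2}\int_{a+q\Z_p}\delta_p(x+h_1)\delta_p(x+h_2)\,dx.
\]
Since $\delta_2(x+h_1)=2$ on $a+q\Z_2$, the main term is $\pi^2N\,\fM_J(1_{a\bmod q})$, as required.
\end{proof}

\end{document}
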